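\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Tschirnhaus transformations with a base point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
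\maketitle

\begin{abstract}
Let $\RD(n)$ be the least $d$ such that the general polynomial of degree $n$ can be solved with algebraic functions of at most $d$ variables. We prove that $\RD(n)\le n-2-\lfloor\sqrt n\rfloor$ for all $n\ge5$. Hilbert's bound $\RD(9)\le4$ is thus the first of a sequence of bounds $\RD(k^2)\le k^2-k-2$. For every $r\ge6$, this lowers the degree from which $\RD(n)\le n-r$ is known to $(r-2)^2$. The previous value, due to Reichstein and Scavia, was $(r-2)^2+2$. The new ingredient is a rational Tschirnhaus transformation whose defining equations have additional symmetries.
\end{abstract}

\section{Introduction}
This paper concerns the number of variables needed in a formula for a root of
\[
z^n+a_1z^{n-1}+\cdots+a_n=0 .
\]
The {\em resolvent degree} $\RD(n)$ is the least $d$ such that a root can be built from the $a_i$ by arithmetic operations and algebraic functions of at most $d$ variables (see Section~\ref{s:rd}). Upper bounds are usually stated as thresholds: given $r$, one asks from which $n$ onward $\RD(n)\le n-r$ holds.

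Brauer \cite{Br} obtained the threshold $(r-1)!+1$. Wolfson \cite[Theorem 1.1]{Wo} developed Hilbert's treatment of the degree $9$ equation \cite{Hi} into a smaller threshold $F(r)$, which was lowered further in \cite{Su,HS,GG}. Reichstein and Scavia \cite[Theorem 1.2]{RS} recently found the first polynomial threshold, $(r-2)^2+2$. It is the best we know of in the literature for every $r\ge6$. We prove the following.

\begin{theorem}\label{t:main}\mbox{}
\begin{enumerate}
\item If $r\ge5$ and $n\ge(r-2)^2$, then $\RD(n)\le n-r$.
\item For all $n\ge5$,
\[
\RD(n)\le n-2-\lfloor\sqrt n\rfloor .
\]
\end{enumerate}
\end{theorem}

\noindent The first few thresholds compare as follows.
\[
\begin{array}{l|cccccc}
r&5&6&7&8&9&10\\ \hline
\text{Theorem~\ref{t:main}}&9&16&25&36&49&64\\
\text{Reichstein--Scavia}&11&18&27&38&51&66\\
\text{Wolfson}&9&41&121&841&6721&60481
\end{array}
\]

\begin{remark}\mbox{}
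\begin{enumerate}
\item Our proof covers $n\ge16$ and is self-contained. For $5\le n\le15$ the statement is classical, and we quote it.
\item The gain over \cite{RS} is additive. Each threshold drops by two, so the bound on $\RD(n)$ drops by one when $n=k^2$ or $n=k^2+1$ with $k\ge4$. For other $n\ge16$ the two bounds agree.
\end{enumerate}
\end{remark}

In particular, we do not improve the leading term of the threshold, and we leave the following question from \cite{RS} open.

\begin{problem}[Reichstein--Scavia]\label{p:fano}
Is $\RD(n)\le n-r$ whenever $r\ge4$ and $n>\binom r2$?
\end{problem}

\paragraph*{Remarks on the Proof.}
We follow the plan of \cite{RS}. Let $f$ be monic with roots $x_1,\ldots,x_n$, and suppose that the first $j-1$ power sums of the roots vanish. We look for a substitution $y=G(x)$ after which the first $j$ power sums vanish. Reichstein and Scavia take $G$ to be a polynomial of degree $j$. Their key observation is that the equations for $G$ involve only the first $j^2$ coefficients of $f$. After rescaling $x$, this leaves $j^2-j$ parameters, regardless of $n$.

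We reduce this count to $j^2-j-2$. First, we adjoin to the roots a {\em base point} $0$ of weight $-n$, and work with the functional
\[
\Lambda(G)=\sum_{\nu=1}^nG(x_\nu)-nG(0).
\]
Since $\Lambda(1)=0$, the system $\Lambda(G)=\cdots=\Lambda(G^j)=0$ is unchanged when a constant is added to $G$. We can therefore solve it without reference to the base point, and subtract $G(0)$ afterwards.

Second, we let $G$ have a pole of order at most $j-1$ at infinity and at most a simple pole at a critical point $\alpha$ of $f(x)/x^n$. The equation $\Lambda(G)=0$ then holds identically. What remains is a system of $j-1$ equations in $\Pb^{j-1}$ with $j^2-j$ parameters. Two of these can be normalized, one by rescaling $\Lambda$ and one by rescaling $x-\alpha$. Finding $\alpha$ only requires solving an equation of degree less than $n$.

The choice of a transformation with $j$ maximal, and the final step (Lemma~\ref{l:tsen}), are taken from \cite{RS}. Translation invariance of power sum equations of total weight zero was used by Edens and Reichstein \cite{ER} in characteristic $p$ dividing $n$. The base point makes this invariance available in characteristic $0$.

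\paragraph*{Outline of the Paper.}
Section~\ref{s:based} introduces the auxiliary equations and counts their parameters. Section~\ref{s:tsch} turns their solutions into Tschirnhaus transformations. Section~\ref{s:rd} recalls what we need about resolvent degree, and Section~\ref{s:bounds} proves Theorem~\ref{t:main}. Appendix~\ref{a:table} tabulates the bounds.

\paragraph*{Conventions.}
All fields and subfields contain $\C$, and transcendence degrees are taken over $\C$. We use repeatedly that, over an algebraically closed field, fewer than $m$ forms of positive degree in $m$ variables have a nonzero common zero. No smoothness or genericity hypothesis is needed for this.

\section{Based Tschirnhaus Intersections}\label{s:based}

\subsection*{Explicit Equations}
Fix a field $K$ and an integer $j\ge2$.

\begin{notation}
Put
\begin{align*}
B_j&:=\{-1\}\cup\{1,\ldots,j-1\},\\
I_j&:=\{-j,\ldots,-2\}\cup\{j,\ldots,j(j-1)\}.
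\end{align*}
Then $|B_j|=j$ and $|I_j|=(j-1)+(j-1)^2=j^2-j$. For $\bb=(b_l)_{l\in B_j}$, write
\[
G_\bb(U):=\sum_{l\in B_j}b_lU^l .
\]
\end{notation}

\begin{definition}
Let $\Lambda\colon K[U,U^{-1}]\to K$ be $K$-linear, with {\em moments} $\mu_l:=\Lambda(U^l)$. We call $\Lambda$ {\em $j$-flat} if
\[
\mu_l=0\qquad\text{for }-1\le l\le j-1 .
\]
For such $\Lambda$, the {\em based Tschirnhaus intersection} $T_j(\Lambda)\subset\Pb^{j-1}_K$ is the common zero locus of the $j-1$ forms
\begin{equation}\label{e:Q}
Q_i^\Lambda(\bb):=\Lambda(G_\bb^{\,i})
=\sum_{l_1,\ldots,l_i\in B_j}\mu_{l_1+\cdots+l_i}\,b_{l_1}\cdots b_{l_i},
\qquad 2\le i\le j .
\end{equation}
\end{definition}

Each index $l_1+\cdots+l_i$ in \eqref{e:Q} lies between $-j$ and $j(j-1)$. Since $\Lambda$ is $j$-flat, the forms $Q_i^\Lambda$ involve only the moments $\mu_l$ with $l\in I_j$.

\begin{example}
Let $j=3$ and write $G=aU^{-1}+bU+cU^2$. Then $T_3(\Lambda)\subset\Pb^2$ is cut out by
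\begin{align*}
Q_2^\Lambda&=\mu_{-2}a^2+2\mu_3bc+\mu_4c^2,\\
Q_3^\Lambda&=\mu_{-3}a^3+\mu_3(b^3+3ac^2)+3\mu_4b^2c+3\mu_5bc^2+\mu_6c^3 .
\end{align*}
Six moments appear. Theorem~\ref{t:count} reduces them to four parameters.
\end{example}

\subsection*{Symmetries and Parameters}
The Laurent polynomial $G_\bb$ has no constant term. The next lemma lets us choose one freely.

\begin{lemma}\label{l:translate}
Let $\Lambda$ be $j$-flat, and let $\bb\in K^{B_j}$ represent a point of $T_j(\Lambda)$. Then for every $c\in K$,
\[
\Lambda\big((G_\bb-c)^i\big)=0\qquad\text{for }0\le i\le j .
\]
\end{lemma}
\begin{proof}
We have $\Lambda(1)=\Lambda(G_\bb)=0$ by $j$-flatness, and $\Lambda(G_\bb^{\,i})=0$ for $2\le i\le j$ by assumption. Now expand $(G_\bb-c)^i$ by the binomial theorem.
\end{proof}

\begin{theorem}\label{t:count}
Suppose that $K$ is closed under taking radicals, and let $\Lambda$ be $j$-flat. Then there is a subfield $K'\subset K$ with
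\[
\trdeg K'\le j^2-j-2
\]
such that, after a diagonal change of coordinates over $K$, the locus $T_j(\Lambda)\subset\Pb^{j-1}$ is cut out by forms of degrees $2,\ldots,j$ with coefficients in $K'$.
\end{theorem}
\begin{proof}
For $\rho,\lambda\in K^\times$, define $\Lambda'(G(U)):=\rho\,\Lambda(G(\lambda U))$. The moments of $\Lambda'$ are $\mu_l'=\rho\lambda^l\mu_l$, so $\Lambda'$ is $j$-flat. Moreover,
\[
Q_i^{\Lambda'}\big((b_l)_l\big)=\rho\,Q_i^\Lambda\big((\lambda^lb_l)_l\big).
\]
Thus $T_j(\Lambda')$ and $T_j(\Lambda)$ differ by a diagonal change of coordinates. It suffices to choose $\rho$ and $\lambda$ so that $K':=\C(\mu_l':l\in I_j)$ satisfies the stated bound.

Suppose that $\mu_l$ and $\mu_m$ are nonzero for two distinct indices $l,m\in I_j$. Choose $\lambda\in K^\times$ with $\lambda^{l-m}=\mu_m/\mu_l$, and put $\rho=(\lambda^l\mu_l)^{-1}$. Then $\mu_l'=\mu_m'=1$, so $K'$ is generated over $\C$ by $|I_j|-2=j^2-j-2$ elements.

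Otherwise, at most one of the $\mu_l$ with $l\in I_j$ is nonzero. Take $\lambda=1$, and choose $\rho$ so that $\mu'_l\in\{0,1\}$ for all $l\in I_j$. Then $K'=\C$, and the bound holds because $j\ge2$.
\end{proof}

\section{Field Extensions and Tschirnhaus Transformations}\label{s:tschirn}\label{s:tsch}
In this section $E=K(x)$ is a field extension of degree $N\ge2$, with trace $\Tr\colon E\to K$. We write the minimal polynomial of $x$ as
\[
f(X)=X^N+c_1X^{N-1}+\cdots+c_N .
\]
A Tschirnhaus transformation replaces $x$ by another element $y\in E$, and $f$ by the characteristic polynomial of $y$.

\begin{definition}
The {\em order} of a nonzero element $y\in E$ is
\[
\ord(y):=\min\{i\ge1:\Tr(y^i)\ne0\}.
\]
\end{definition}

Let $X^N+e_1X^{N-1}+\cdots+e_N$ be the characteristic polynomial of $y$. By Newton's identities, $\ord(y)$ is also the least $i$ with $e_i\ne0$. Since $y\neq0$, we have $e_N\ne0$, and so $\ord(y)\le N$.

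We give two ways to produce elements of larger order. The first uses Section~\ref{s:based}.

\begin{lemma}\label{l:flat}
Suppose that $\ord(x)=j$ with $2\le j<N$. Then
\begin{equation}\label{e:h}
h(X):=Nf(X)-Xf'(X)
\end{equation}
has degree $N-j$. If $\alpha\in K$ is a root of $h$, then $\alpha\ne0$, and
\begin{equation}\label{e:Lambda}
\Lambda(G):=\Tr\big(G(x-\alpha)\big)-N\,G(-\alpha)
\end{equation}
is a $j$-flat functional on $K[U,U^{-1}]$.
\end{lemma}
\begin{proof}
We have $h(X)=\sum_{i=j}^Ni\,c_iX^{N-i}$ with $c_j\ne0$ and $c_N\ne0$. So $\deg h=N-j$ and $h(0)\ne0$, whence $\alpha\ne0$. Also $x-\alpha\ne0$, because $x\notin K$. Therefore \eqref{e:Lambda} is defined on all Laurent polynomials.

Let $0\le l\le j-1$. Since $\Tr(x^i)=0$ for $1\le i\le j-1$, the binomial theorem gives $\Tr((x-\alpha)^l)=N(-\alpha)^l$. Thus $\mu_l=0$.

It remains to treat $l=-1$. As $f$ is irreducible of degree at least $2$, we have $f(\alpha)\ne0$. The equation $h(\alpha)=0$ says that $f'(\alpha)/f(\alpha)=N/\alpha$. Writing $x_1,\ldots,x_N$ for the roots of $f$, we get
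\[
\Tr\Big(\frac1{x-\alpha}\Big)=\sum_{\nu=1}^N\frac1{x_\nu-\alpha}
=-\frac{f'(\alpha)}{f(\alpha)}=N(-\alpha)^{-1}.
\]
Thus $\mu_{-1}=0$.
\end{proof}

\begin{proposition}\label{p:raise}
In the setting of Lemma~\ref{l:flat}, suppose that $T_j(\Lambda)$ has a $K$-point. Then $E$ contains a nonzero element of order greater than $j$.
\end{proposition}
\begin{proof}
Let $\bb\ne0$ represent the $K$-point. Put
\[
c:=G_\bb(-\alpha),\qquad y:=G_\bb(x-\alpha)-c .
\]
The Laurent polynomial $G_\bb-c$ vanishes at $-\alpha$. Hence, by \eqref{e:Lambda} and Lemma~\ref{l:translate},
\[
\Tr(y^i)=\Lambda\big((G_\bb-c)^i\big)=0\qquad\text{for }1\le i\le j .
\]
To see that $y\ne0$, note that
\[
U\big(G_\bb(U)-c\big)=b_{-1}-cU+b_1U^2+\cdots+b_{j-1}U^j
\]
is a nonzero polynomial over $K$ of degree at most $j<N$. It cannot vanish at $x-\alpha$, which has degree $N$ over $K$.
\end{proof}

The second way is the last step of the proof in \cite[\S3]{RS}. It is the coefficient count familiar from Tsen's theorem.

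\begin{lemma}[Reichstein--Scavia]\label{l:tsen}
Suppose that $c_1,\ldots,c_{N-1}$ lie in an algebraically closed subfield $K_0\subset K$. If $j\geq 1$ and $j(j+1)/2<N$, then $E$ contains a nonzero element of order greater than $j$.
\end{lemma}
\begin{proof}
Give $c_i$ weight $i$. Then $\Tr(x^l)$ is given by a polynomial in $c_1,\ldots,c_N$ over $\Z$ which is homogeneous of weight $l$. Its degree in $c_N$ is therefore at most $l/N$.

Let $y=b_0+b_1x+\cdots+b_{N-1}x^{N-1}$. The expansion of $y^i$ involves only powers $x^l$ with $l\le i(N-1)<iN$. It follows that
\[
\Tr(y^i)=\sum_{s=0}^{i-1}c_N^{\,s}\,P_{i,s}(b_0,\ldots,b_{N-1}),
\]
where each $P_{i,s}$ is a form of degree $i$ over $K_0$. For $1\le i\le j$ there are $j(j+1)/2<N$ such forms in all. They have a nonzero common zero in $K_0^N$, and the corresponding $y$ is nonzero of order greater than $j$.
\end{proof}

\section{Resolvent Degree and Closed Fields}\label{s:rd}
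We use the field-theoretic form of the definition, as in \cite{Br,Re,RS}. For the equivalent geometric form, see \cite{FW} and \cite[\S4]{Wo}.

\begin{definition}[{\bf Resolvent degree}]
A {\em tower of level $d$} is a chain of fields $L_0\subset L_1\subset\cdots\subset L_s$ in which each $L_i$ is generated over $L_{i-1}$ by a root of a monic polynomial over $L_{i-1}$ whose coefficients generate a field of transcendence degree at most $d$. The {\em resolvent degree} $\RD(n)$ is the least $d$ such that $z^n+a_1z^{n-1}+\cdots+a_n$ has a root in some tower of level $d$ over $L_0=\C(a_1,\ldots,a_n)$.
\end{definition}

The following notion is due to Reichstein \cite{Re}.

\begin{definition}
A field $K$ is {\em closed at level $d$} if, for every subfield $K'\subset K$ with $\trdeg K'\le d$, every nonconstant polynomial over $K'$ splits over $K$.
\end{definition}

Such a field contains an algebraic closure of each of these subfields $K'$. If $d\ge1$, it is closed under taking radicals. We need only the easy direction of \cite[Proposition 8.1(b)]{Re}, and we include its proof.

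\begin{lemma}\label{l:closed}
Suppose that every polynomial of degree $n$ over every field closed at level $d$ has a root in that field. Then $\RD(n)\le d$.
\end{lemma}
\begin{proof}
Inside an algebraic closure of $L_0=\C(a_1,\ldots,a_n)$, let $K$ be the union of all towers of level $d$ over $L_0$. Performing the steps of one tower on top of another gives a tower of level $d$. So every finite subset of $K$ lies in a single tower, and $K$ is a field.

Let $P$ be a monic polynomial over a subfield of $K$ of transcendence degree at most $d$. Its coefficients lie in one tower, and adjoining any root of $P$ extends that tower. Hence $K$ is closed at level $d$. By hypothesis the general polynomial has a root in $K$, and so in a tower of level $d$.
\end{proof}

\begin{corollary}\label{c:point}
Let $K$ be closed at level $d\ge1$, and let $j\ge2$ satisfy $j^2-j-2\le d$. Then $T_j(\Lambda)$ has a $K$-point for every $j$-flat functional $\Lambda$ over $K$.
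\end{corollary}
\begin{proof}
By Theorem~\ref{t:count}, we may assume that $T_j(\Lambda)$ is cut out by $j-1$ forms in $j$ variables over a subfield $K'$ with $\trdeg K'\le d$. These forms have a nonzero common zero over an algebraic closure of $K'$, and $K$ contains such an algebraic closure.
\end{proof}

\section{New General Upper Bounds}\label{s:bounds}

\begin{theorem}\label{t:fields}
Let $k\ge4$ and $d\ge k^2-k-2$. If $K$ is closed at level $d$, then every nonconstant polynomial over $K$ of degree at most $d+k+2$ splits over $K$.
\end{theorem}

\begin{example}
For $k=6$ and $d=28$, every polynomial of degree $36$ splits over a field closed at level $28$. So $\RD(36)\le28$, whereas \cite{RS} gives $\RD(36)\le29$.
\end{example}

\subsection{Proof of Theorem~\ref{t:fields}}
Suppose not. Let $N>1$ be the least degree of a nontrivial finite extension $E/K$. Then
\begin{equation}\label{e:N}
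N\le d+k+2,
\end{equation}
and every nonconstant polynomial over $K$ of degree less than $N$ splits over $K$.

Choose a nonzero $x\in E$ whose order $j$ is as large as possible. The trace has a nonzero kernel, so $j\ge2$. Nonzero elements of $K$ have nonzero trace, so $x\notin K$. By minimality of $N$, it follows that $E=K(x)$. The minimal polynomial of $x$ has the form
\[
f(X)=X^N+c_jX^{N-j}+\cdots+c_N,\qquad c_j\ne0 .
\]
Dividing $x$ by a $j$-th root of $c_j$, which lies in $K$, we may assume that $c_j=1$. The coefficients of $f$ then generate a field of transcendence degree at most $N-j$. Since $f$ does not split over $K$,
\begin{equation}\label{e:j}
N-j\ge d+1 .
\end{equation}
Together, \eqref{e:N} and \eqref{e:j} give $j\le k+1$.

\medskip\noindent
{\bf Case 1: $j\le k$.} By \eqref{e:j} we have $2\le j<N$. The polynomial $h$ of \eqref{e:h} has degree $N-j$, which is positive and less than $N$. So it has a root $\alpha\in K$. Let $\Lambda$ be the $j$-flat functional given by Lemma~\ref{l:flat}. Since
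\[
j^2-j-2\le k^2-k-2\le d,
\]
Corollary~\ref{c:point} gives a $K$-point of $T_j(\Lambda)$. By Proposition~\ref{p:raise}, $E$ contains a nonzero element of order greater than $j$. This contradicts the choice of $x$.

\medskip\noindent
{\bf Case 2: $j=k+1$.} Now \eqref{e:N} and \eqref{e:j} force $N=d+k+2\ge k^2$. The field
\[
\C(c_1,\ldots,c_{N-1})=\C(c_{j+1},\ldots,c_{N-1})
\]
has transcendence degree at most $N-1-j=d$. So $K$ contains an algebraic closure $K_0$ of it. Since $k\ge4$, we have $k^2-3k-2>0$, and therefore
\[
\frac{j(j+1)}2=\frac{(k+1)(k+2)}2<k^2\le N .
\]
By Lemma~\ref{l:tsen}, $E$ contains a nonzero element of order greater than $j$. This is again a contradiction. \qed

\subsection{Proof of Theorem~\ref{t:main}}
We first prove the second statement. Let $n\ge16$, and put
\[
k:=\lfloor\sqrt n\rfloor\ge4,\qquad d:=n-k-2 .
\]
Then $d\ge k^2-k-2$ and $n=d+k+2$. Theorem~\ref{t:fields} and Lemma~\ref{l:closed} give $\RD(n)\le d$.

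For $9\le n\le15$ the assertion is $\RD(n)\le n-5$. This holds for all $n\ge9$; the case $n=9$ was sketched by Hilbert \cite{Hi}, and complete proofs are in \cite{Se} and \cite[Theorem 1.1]{Wo}. For $5\le n\le8$ the assertion is $\RD(n)\le n-4$. This is the bound of Bring and Hamilton, valid for all $n\ge5$, which is also contained in \cite[Theorem 1.1]{Wo}.

For the first statement, let $r\ge5$ and $n\ge(r-2)^2$. Then $n\ge9$ and $\lfloor\sqrt n\rfloor\ge r-2$, so the second statement gives $\RD(n)\le n-r$. \qed

\begin{remark}
Lemma~\ref{l:tsen} holds in the full range of Problem~\ref{p:fano}, but it applies only once all coefficients of $f$ but one lie in an algebraically closed subfield. It is Case 1 that limits the argument. Our count $j^2-j-2$ would have to be roughly halved for this proof to reach that range.
\end{remark}

\appendix
\section{Explicit Bounds}\label{a:table}
The middle three columns give degrees from which $\RD(n)\le n-r$ is proved in the indicated source. The last column is the bound that Theorem~\ref{t:main} gives at its threshold. For the intermediate improvements on $F(r)$, see \cite{Su,HS,GG}.

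\begin{center}
\begin{tabular}{ccccl}
\hline\hline
$r$&Theorem~\ref{t:main}&\cite{RS}&$F(r)$ of \cite{Wo}&Bound at the threshold\\
\hline
6&16&18&41&$\RD(16)\le10$\\
7&25&27&121&$\RD(25)\le18$\\
8&36&38&841&$\RD(36)\le28$\\
9&49&51&6721&$\RD(49)\le40$\\
10&64&66&60481&$\RD(64)\le54$\\
11&81&83&604801&$\RD(81)\le70$\\
12&100&102&6652801&$\RD(100)\le88$\\
13&121&123&78485043&$\RD(121)\le108$\\
14&144&146&320082459&$\RD(144)\le130$\\
15&169&171&3632428801&$\RD(169)\le154$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{MM}
\bibitem[Br]{Br} R.~Brauer, On the resolvent problem, {\em Ann. Mat. Pura Appl.} (4) 102 (1975), 45--55.

\bibitem[ER]{ER} O.~Edens and Z.~Reichstein, Essential dimension of symmetric groups in prime characteristic, {\em C. R. Math. Acad. Sci. Paris} 362 (2024), 639--647.

\bibitem[FW]{FW} B.~Farb and J.~Wolfson, Resolvent degree, Hilbert's 13th problem and geometry, {\em Enseign. Math.} 65 (2019), 303--376.

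\bibitem[GG]{GG} C.~G\'omez-Gonz\'ales, Special points on intersections of hypersurfaces, arXiv:2510.10272.

\bibitem[HS]{HS} C.~Heberle and A.~J.~Sutherland, Upper bounds on resolvent degree via Sylvester's obliteration algorithm, {\em New York J. Math.} 29 (2023), 107--146.

\bibitem[Hi]{Hi} D.~Hilbert, \"Uber die Gleichung neunten Grades, {\em Math. Ann.} 97 (1927), 243--250.

\bibitem[Re]{Re} Z.~Reichstein, Hilbert's 13th problem for algebraic groups, {\em Enseign. Math.} 71 (2025), 139--192.

\bibitem[RS]{RS} Z.~Reichstein and F.~Scavia, The resolvent degree of the general polynomial of degree $n$ is at most $n-\sqrt n$, arXiv:2612.01424.

\bibitem[Se]{Se} B.~Segre, The algebraic equations of degrees $5$, $9$, $157,\ldots$, and the arithmetic upon an algebraic variety, {\em Ann. of Math.} (2) 46 (1945), 287--301.

\bibitem[Su]{Su} A.~J.~Sutherland, Upper bounds on resolvent degree and its growth rate, arXiv:2107.08139.

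\bibitem[Wo]{Wo} J.~Wolfson, Tschirnhaus transformations after Hilbert, {\em Enseign. Math.} 66 (2020), 489--540.
\end{thebibliography}

\end{document}
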